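# Exact equation of state and quantum criticality of antiferromagnetic spin-1 bosons at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integrable one-dimensional gas of spin-1 bosons with antiferromagnetic spin exchange at arbitrary interaction strength. We prove that its infinite set of thermodynamic Bethe ansatz equations has a unique solution and is equivalent to three real integral equations, at every temperature, chemical potential and nonzero magnetic field. On each phase boundary the pressure has a complete, differentiable expansion in powers of $T^{1/2}$. This gives $z=2$ and $\nu=1/2$ at all couplings, with exact amplitudes and the exact first correction to scaling. Along the ferromagnetic boundary the critical particle changes from a singlet pair into a single spin-reversed atom, and its scattering length changes sign exactly once. Along the singlet boundary the scattering length approaches that of the $O(3)$ sigma model.

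## I. INTRODUCTION

Optically trapped bosons keep their hyperfine spin as a dynamical variable, so that spin exchange competes with an applied magnetic field [1]. In one dimension (1D), the Bethe ansatz gives access to the resulting quantum phase transitions without a mean-field approximation [2]. The spin-1 gas with equal density-density and antiferromagnetic exchange couplings is solvable in this way [3]. Its ground state is the vacuum $V$, a liquid $S$ of singlet pairs, a polarized liquid $F$, or a mixture $M$ of pairs and polarized atoms.

Lee *et al.* [4] derived the thermodynamic Bethe ansatz (TBA) equations of this gas, which contain infinitely many spin strings. Essler, Shlyapnikov and Tsvelik [5] showed that the weakly coupled singlet phase separates into a Tomonaga-Luttinger liquid (TLL) and an $O(3)$ sigma model. Kuhn, Guan, Foerster and Batchelor [6] expanded the TBA equations to third order in the inverse coupling, keeping the leading spin-wave term. From this approximate equation of state they obtained $z=2$, $\nu=1/2$ and the leading scaling functions, and they also treated the trapped gas [7]. Their results require strong coupling and a temperature well below both the field and the binding energy.

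More is known for related models. Klümper and Pâţu found a finite set of equations for the two-component Bose gas, which has no pairing [8]. Leading scaling functions at general coupling have been derived for the repulsive Hubbard chain [9]. Köper and Gasenzer [10] recently studied the thermodynamics and phase diagram of a matrix Bose gas with an additional spin-0 component. For the three-component gas we know of no exact finite equation of state, and of no finite-temperature critical theory valid at all couplings.

Here we obtain both. The equation of state is Eq. (27), which sums all spin strings without approximation. The critical expansion is Eq. (31), and Eqs. (34)–(37) follow its parameters from strong to weak coupling. As in Refs. [4,6], the starting point is the TBA, which rests on the string hypothesis. We do not rederive it from the Hamiltonian, but we prove every subsequent step.

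The summation uses the Wronskian solution of the Hirota equation [11]. Related reductions are known for higher-spin chains [12] and sigma models [13]. Such reductions need information about the zeros of auxiliary functions, which is usually taken from numerics or from a limiting case. We prove the required absence of zeros. Our low-temperature analysis extends to critical points the kind of expansion that Kozlowski proved for the Yang-Yang equation [14].

Section II gives the TBA equations and two estimates for their kernel. Section III establishes the ground-state properties that we need. The equation of state is derived in Sec. IV and the critical behavior in Sec. V. Section VI concludes.

## II. THE MODEL

With $\hbar=2m_0=1$, where $m_0$ is the atomic mass, the Hamiltonian is

$$
\mathcal H=-\sum_i\partial_{x_i}^2+c\sum_{i<j}(1+\mathbf S_i\cdot\mathbf S_j)\,\delta(x_i-x_j)-HS^z ,\qquad c>0. \tag{1}
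$$

We take $H>0$, since negative fields follow by spin reversal. Momenta are measured in units of $c/4$ and energies in units of $c^2/16$. This sets $c=4$, while the dimensionless coupling $c/\rho$ at density $\rho$ remains arbitrary. Define

$$
a_n(k)=\frac{n}{\pi(n^2+k^2)},\qquad s(k)=\frac1{4\cosh(\pi k/2)},\qquad B_{nm}=a_{|n-m|+1}+a_{|n-m|+3}+\dots+a_{n+m-1}, \tag{2}
$$

and $b_n=B_{2n}$. With $X=e^{-|\omega|}$, the Fourier transforms of $a_n$ and $s$ are $X^n$ and $X/(1+X^2)$.

Let $\varepsilon_1$, $\varepsilon_2$ and $\phi_n$ be the dressed energies of atoms, pairs and spin strings. Put

$$
L_a=T\ln(1+e^{-\varepsilon_a/T}),\qquad \Lambda_n=\ln(1+e^{-\phi_n/T}),\qquad \ell=L_1/T,\qquad q=e^{-H/T}.
$$

The string kernel of Ref. [4] equals $B_{n-1,m}+B_{n+1,m}$, with $B_{0m}=0$. The TBA equations of that paper can therefore be written as

$$
\varepsilon=e+K*L-T(u_2,0), \tag{3}
$$

$$
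\frac{\phi_n}{T}=\frac{nH}{T}+b_n*\ell+u_{n-1}+u_{n+1},\qquad u_n=\sum_{m\ge1}B_{nm}*\Lambda_m . \tag{4}
$$

Here $*$ is convolution, $e=(k^2-\mu-H,\;2k^2-2-2\mu)$, and

$$
K=\begin{pmatrix}-a_4&a_1-a_5\\ a_1-a_5&a_2-a_4-a_6\end{pmatrix}. \tag{5}
$$

A solution is required to have $\varepsilon-e$ and $\phi_n-nH$ continuous and bounded, uniformly in $n$. The pressure is

$$
p=\frac1{2\pi}\int(L_1+2L_2)\,dk . \tag{6}
$$

At $T=0$ we have $L_a=\max(-\varepsilon_a,0)$ and the last term of (3) is absent.

The kernel has no definite sign, but its Fourier transform factorizes:

$$
1+\hat K=(1-X^4)\begin{pmatrix}1&X\\X&1+X^2\end{pmatrix}\ \ge\ \frac{1-X^4}{3}. \tag{7}
$$

The inequality holds because the matrix has determinant 1 and trace at most 3. The pair entry was factorized in Ref. [5]. We use (7) in two ways.

### A. A bound on the pressure

Suppose that $\varepsilon=e+\lambda[K*L-(g,0)]$, with $0\le\lambda\le1$ and $g$ bounded. Write $\varepsilon_a^+=\varepsilon_a+L_a\ge0$. The inequality $-y\ln(1-e^{-y})\le e^{-y/2}$ gives $L_a\varepsilon_a^+\le T^2e^{-\varepsilon_a^+/2T}$. Hence $L_a\varepsilon_a^+\le k^2L_a/2+T^2e^{-k^2/4T}$. Taking the scalar product of the equation with $L$ yields

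$$
\langle L,(1+\lambda K)L\rangle+\frac12\int k^2(L_1+L_2)\,dk\le C(I+1),\qquad I=\int(L_1+L_2)\,dk . \tag{8}
$$

If $I\ge1$, the second moment of $L_1+L_2$ is at most $4CI$. Then $|\hat L_1+\hat L_2|\ge I/2$ on a fixed interval around $\omega=0$. By (7), the first term of (8) is at least a positive constant times $I^2$.

It follows that $I$ and $\|\varepsilon-e\|_\infty$ are bounded. The bound is uniform in $\lambda$ and for bounded $\mu$, $H$, $\|g\|_\infty$ and $T\ge0$.

### B. The dressing operation

Let $\theta=(\theta_1,\theta_2)$ be integrable occupation factors with $0\le\theta_a\le1$, and with $\theta_a\le1/2$ for $|k|>k_0$. For any $d$ such that $\theta d$ is integrable, define $d^{\rm dr}$ by

$$
d^{\rm dr}+K*(\theta d^{\rm dr})=d , \tag{9}
$$

with $d^{\rm dr}-d$ integrable. The convolution matrix

$$
\Gamma=\begin{pmatrix}1&-s\\-a_1&1\end{pmatrix}
$$

is invertible on integrable functions, since $\|s*a_1\|_1=1/2$. Equation (7) gives $\Gamma(1+K)=\mathrm{diag}(1-a_2,1-a_4)$. Thus

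$$
\Gamma(1+K\theta)=1-\Pi,\qquad
\Pi y=\begin{pmatrix}a_2*(\theta_1y_1)+s*[(1-\theta_2)y_2]\\ a_4*(\theta_2y_2)+a_1*[(1-\theta_1)y_1]\end{pmatrix}. \tag{10}
$$

All kernels in $\Pi$ are positive. In the norm $\|y\|=\sqrt2\|y_1\|_1+\|y_2\|_1$, integration gives

$$
\|\Pi y\|\le\|y\|-(1-2^{-1/2})\|(1-\theta)y\| . \tag{11}
$$

Each kernel has a fixed positive fraction of its weight outside any interval of length $2k_0$. Applying (11) to $\Pi|y|$ therefore shows that $\|\Pi^2\|<1$, with a margin depending only on $k_0$.

The function $y=d^{\rm dr}-d$ obeys $y=\Pi y-\Gamma K*(\theta d)$, so it exists and is unique. Moreover,

$$
\|d^{\rm dr}-d\|_\infty\le C(k_0)\|\theta d\|_1,\qquad \|(1-\theta)(d^{\rm dr}-d)\|_1\le C\|\theta d\|_1 . \tag{12}
$$

The first bound follows by inserting the bound on $\|y\|$ into (9). The second follows directly from (11), and its constant does not depend on $\theta$ or $k_0$.

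## III. PHASE BOUNDARIES IN THE $\mu$–$H$ PLANE

The phase diagram was described in Refs. [4,6]. For the critical theory we need to know that, at any coupling, each band has a single nondegenerate minimum.

We use the Leray-Schauder theorem [15] in the following form. If a compact homotopy of maps of a Banach space starts at a constant map and has uniformly bounded fixed points, then its final map has a fixed point. By Sec. II A, this applies to $L\mapsto\max(-e-\lambda K*L,0)$ on integrable functions. So a $T=0$ solution $\varepsilon^0$ exists.

For the difference of two solutions, $\langle\delta L,(1+K)\delta L\rangle=\langle\delta L,\delta\varepsilon^+\rangle\le0$. By (7) the solution is unique, and hence even.

From now on, dressing refers to $\theta_a=1_{\{\varepsilon^0_a<0\}}$ unless stated otherwise. Set

$$
Z=(1,2)^{\rm dr},\qquad Y=(1,0)^{\rm dr},\qquad D_a=\tfrac12\,\partial_k^2\varepsilon_a^0(0).
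$$

The derivative $y=\partial_k\varepsilon^0$ equals $(2k,4k)^{\rm dr}$. By (10),

$$
y=(0,2k)+\Pi y,\qquad Z=(0,1)+\Pi Z . \tag{13}
$$

In the first equation, each kernel $f$ acts on odd functions through $f(k-k')-f(k+k')$ with $k,k'>0$. This expression lies between $0$ and $f(k-k')$, and it gives $a_1*k=k$ and $s*k=k/2$.

The negative part $y^-$ of $y$ on $k>0$ has compact support and satisfies $y^-\le\Pi y^-$. It therefore vanishes. Substituting $y\ge0$ in (13) gives

$$
y_2(k)\ge2k,\qquad y_1(k)\ge\int_{k_0}^\infty[s(k-k')-s(k+k')]\,2k'\,dk' .
$$

The last integral is positive for $k>0$ and has positive slope at $k=0$. The same argument applies to $Z$. Hence $\partial_k\varepsilon_a^0>0$ for $k>0$, $D_a>0$, and $Z_a>0$.

We call band $a$ *filled*, *critical* or *empty* according as $\varepsilon_a^0(0)$ is negative, zero or positive. A filled band occupies one interval $(-Q_a,Q_a)$ and has velocity $v_a=\partial_k\varepsilon_a^0(Q_a)/Z_a(Q_a)>0$. The vacuum boundaries are $\mu=-H$ for $H\ge1$ and $\mu=-1$ for $H\le1$. Both bands are critical only at $(\mu,H)=(-1,1)$.

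On the other two boundaries, one band $a$ is critical and the other band $b$ is filled up to some $Q$. The $S$–$M$ line has $a=1$, and the $F$–$M$ line has $a=2$.

Each $Q>0$ gives exactly one point on each line. Indeed, take $\theta_b=1_{[-Q,Q]}$ and $\theta_a=0$. Since $Z_b(Q)>0$, the linear conditions $e_b^{\rm dr}(Q)=e_a^{\rm dr}(0)=0$ determine $\mu$ and $H$. The derivative of $e^{\rm dr}$ obeys (13), so $e^{\rm dr}$ has the signs required of $\varepsilon^0$. Finally, the first row of $\Gamma$ applied to (3) gives

$$
\varepsilon_1^0=-H+s*\varepsilon_2^+-a_2*L_1 . \tag{14}
$$

Since $L_1$ is largest at the origin, evaluating (14) there shows that $H>0$. The limit $Q\to0$ is strong coupling and $Q\to\infty$ is weak coupling.

## IV. EXACT EQUATION OF STATE

### A. Existence and uniqueness

Fix an integrable $\ell\ge0$. The kernels satisfy $B_{nm}=s*(B_{n-1,m}+B_{n+1,m})+\delta_{nm}s$. Consider the map $u_n\mapsto s*(u_{n-1}+u_{n+1})$, with $u_0=0$. Its iterates send any bounded sequence to zero at each fixed $n$, because $\int s=1/2$ and a simple random walk reaches the origin with probability one. For bounded sequences, (4) is therefore equivalent to

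$$
u_n=s*\ln\left(e^{u_{n-1}+u_{n+1}}+q^ne^{-b_n*\ell}\right),\qquad n\ge1 . \tag{15}
$$

In particular, every bounded solution of (15) is nonnegative.

For $\ell=0$ a solution is $u_n^0=\ln[(1-q^{n+1})/(1-q)]$. The right side of (15) increases with $u$ and decreases with $\ell$. Iteration from $u=0$ thus converges to a solution with

$$
0\le u_n\le u_n^0 . \tag{16}
$$

The logarithm in (15) has derivative at most $1$ with respect to $u_{n\pm1}$, and at most $q^n$ in modulus with respect to $b_n*\ell$. Iterating the resulting inequality for the difference of two solutions gives

$$
|\delta u_n|\le\sum_mq^m\,B_{nm}*b_m*|\delta\ell| . \tag{17}
$$

So $u$ is uniquely determined by $\ell$ and depends continuously on it.

Now regard (3) as a fixed-point equation for integrable $L$, with $u_2$ computed from $|L_1|/T$ and both interaction terms multiplied by $\lambda$. Images of bounded sets are equicontinuous and have uniform Gaussian tails, so the homotopy is compact. Section II A and (16) bound its fixed points. Hence the TBA equations have a solution.

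For the difference of two solutions, (3) and (4) give

$$
\begin{aligned}
&\langle\delta L,\delta\varepsilon^+\rangle+T^2\sum_n\langle\delta\Lambda_n,\delta(\phi_n/T+\Lambda_n)\rangle\\
&\qquad=\langle\delta L,(1+K)\delta L\rangle+T^2\sum_n\langle\delta\Lambda_n,\delta\Lambda_n+\delta u_{n-1}+\delta u_{n+1}\rangle .
\end{aligned} \tag{18}
$$

The terms coupling $\delta L_1$ to $\delta\Lambda_n$ have cancelled. The sums converge because (17) gives $\|\delta\Lambda_n\|_2=O(q^n)$.

The last quadratic form has Fourier symbol $2\cosh\omega\,\hat B$. Here $\hat B$ is the inverse of the positive matrix $2\cosh\omega\,\delta_{nm}-\delta_{|n-m|,1}$, so the right side of (18) is nonnegative. Each integrand on the left is negative wherever the two solutions differ. The solution is therefore unique.

### B. Summation of the spin strings

For $\operatorname{Im}z>0$ define

$$
\mathcal Cf(z)=\frac1{2\pi i}\int\frac{f(k)\,dk}{k-z},
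$$

with symmetric limits at infinity. For real $f$ we have $2\operatorname{Re}\mathcal Cf(k+in)=a_n*f$. Write $\bar f(z)=\overline{f(\bar z)}$ and $h=H/2T$, and put

$$
t_n=e^{u_n},\qquad W(z)=\exp[ihz-\mathcal C\ell(z-i)-\mathcal C\ell(z+i)] .
$$

By (15), the functions $u_n$ are analytic and uniformly bounded in $|\operatorname{Im}z|\le1/2$, and so are $b_n*\ell$. Hence $\Lambda_n$ is analytic and $O(q^n)$ in a strip $|\operatorname{Im}z|\le3\eta$, with $\eta>0$ independent of $n$. Shifting the contours in (4) extends $u_n$ to $|\operatorname{Im}z|\le1+\eta$. The poles of $s$ at $\pm i$ then turn (15) into the Hirota equation

$$
t_n(z+i)t_n(z-i)=t_{n-1}(z)t_{n+1}(z)+W(z+in)\bar W(z-in),\qquad n\ge2, \tag{19}
$$

for $|\operatorname{Im}z|<\eta$.

We need two limits. First, $u_n\to u_n^0$ as $\operatorname{Re}z\to\pm\infty$, by (17) and Vitali's theorem.

Second, write $u_n-u_n^0=\sum_mB_{nm}*(\Lambda_m-\Lambda_m^0)$, where $\|\Lambda_m-\Lambda_m^0\|_1=O(q^m)$ by (17). For large $n$, the terms with $m>n/2$ are exponentially small on the shifted contours. The other terms involve only kernels $a_j$ with $j>n/2$. These are $O(n^{-1})$ and change by $O(n^{-2})$ under $j\to j+1$ or $z\to z\pm i$. Uniformly in the strips, therefore,

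$$
t_n\to(1-q)^{-1},\qquad t_n(z\pm i)/t_{n+1}(z)=1+O(n^{-2}). \tag{20}
$$

For $n\ge2$ introduce

$$
U_n^-(z)=\begin{pmatrix}\dfrac{t_n(z-i)}{t_{n+1}(z)}&\dfrac{W(z+in)}{t_{n+1}(z)}\\[2mm]0&1\end{pmatrix},\qquad
U_n^+(z)=\begin{pmatrix}1&0\\[1mm] \dfrac{\bar W(z-in)}{t_{n+1}(z)}&\dfrac{t_n(z+i)}{t_{n+1}(z)}\end{pmatrix}. \tag{21}
$$

For $n\ge3$ and $|\operatorname{Im}z|<\eta$, Eq. (19) shows that $U_{n-1}^+(z-i)U_n^-(z)$ and $U_{n-1}^-(z+i)U_n^+(z)$ both equal

$$
\mathsf M_n(z)=\frac1{t_{n+1}(z)}\begin{pmatrix}t_n(z-i)&W(z+in)\\ \bar W(z-in)&t_n(z+i)\end{pmatrix}. \tag{22}
$$

Let $P_\infty=(1-q)^{-1/2}$. For $-\eta<\pm\operatorname{Im}z<1+\eta$, define

$$
\Psi_n(z)=U_n^\pm(z\mp i)\,U_{n+1}^\mp(z)\,U_{n+2}^\pm(z\mp i)\cdots\begin{pmatrix}P_\infty\\0\end{pmatrix}. \tag{23}
$$

The products converge uniformly by (20). By (22), the two choices of sign agree where both are defined.

By construction, $\Psi_n(z\pm i)=U_n^\pm(z)\Psi_{n+1}(z)$. The trivial rows of (21) then show that

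$$
\Psi_n(z)=\big(P(z+in),\ \bar R(z-in)\big),
$$

where $P$ and $R$ are analytic in $\operatorname{Im}z>1-\eta$ and do not depend on $n$. The other rows give $\Psi_{n-1}(k)=\mathsf M_n(k)\Psi_{n+1}(k)$ for real $k$ and all $n\ge2$, with $\Psi_1$ defined by the last display.

For $\ell=0$ the products give $P=P_\infty$ and $R=P_\infty e^{ih(z+i)}$. In general, the two limits above imply that $P\to P_\infty$ as $|z|\to\infty$ in $\operatorname{Im}z\ge1$, and that $R\to0$ as $\operatorname{Im}z\to\infty$.

For real $k$, the matrix $\mathsf M_n$ multiplies the form $|\psi_1|^2-|\psi_2|^2$ by $t_{n-1}/t_{n+1}$. Comparison with $n\to\infty$ gives the first of the identities

$$
\begin{aligned}
t_n(k)&=|P(k+in)|^2-|R(k+in)|^2,\qquad n\ge1,\\
W(z)&=P(z+i)R(z-i)-P(z-i)R(z+i).
\end{aligned} \tag{24}
$$

The second follows at $z=k+in$ by substituting the recursion and using the first. It extends to $\operatorname{Im}z\ge2$ by analyticity.

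We now show that $P$ has no zeros in $\operatorname{Im}z\ge1$. By (24), $|P|>|R|$ on each line $\operatorname{Im}z=n$. By (19), $|W(k+in)|<|t_n(k-i)|$. The recursion therefore gives

$$
\frac{P(k+in-i)}{P(k+in+i)}=e^{u_n(k-i)-u_{n+1}(k)}\,[1+\zeta_n(k)],\qquad|\zeta_n|<1 .
$$

Neither factor winds around the origin as $k$ runs over the real axis. So the winding number of $P$ along $\operatorname{Im}z=n$ is unchanged by $n\to n+2$. It vanishes for large $n$, and hence for $n=1$. The argument principle now excludes zeros.

Consequently $\ln(P/P_\infty)$ is analytic in the half-plane and vanishes at infinity. Cauchy's formula gives

$$
P(z)=P_\infty e^{\mathcal Cw(z-i)},\qquad w(k)=\ln|P(k+i)/P_\infty|^2 .
$$

For $\operatorname{Im}z\ge0$ define

$$
\gamma(z)=\exp[-\mathcal Cw(z)-\mathcal Cw(z+2i)-\mathcal C\ell(z+i)-\mathcal C\ell(z+3i)] ,
$$

with boundary values taken from above. The second identity in (24) is a first-order difference equation for $R/P$. Its decaying solution is

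$$
\frac{R(z)}{P(z)}=(1-q)\,e^{ih(z+i)}\sum_{j\ge0}q^j\gamma(z-i+2ij). \tag{25}
$$

Since $\gamma$ is bounded and analytic, $\gamma(k+in)=a_n*\gamma$, where now $a_0=\delta$. Equation (24) becomes

$$
t_n=\frac{e^{a_{n-1}*w}}{1-q}\Big(1-q^{n+1}|r_n*\gamma|^2\Big),\qquad \hat r_n=\frac{(1-q)X^{n-1}}{1-qX^2}. \tag{26}
$$

All spin strings are thus expressed through $\ell$ and one real function $w$.

### C. The closed equations

Only (3) and the $n=1$ member of (15) remain:

$$
\boxed{\begin{aligned}
\varepsilon_1&=k^2-\mu-H-a_4*L_1+(a_1-a_5)*L_2-T\ln t_2,\\
\varepsilon_2&=2(k^2-1-\mu)+(a_1-a_5)*L_1+(a_2-a_4-a_6)*L_2,\\
\ln t_1&=s*\ln\big(t_2+q\,e^{-a_2*L_1/T}\big).
\end{aligned}} \tag{27}
$$

Here $t_1$ and $t_2$ are given by (26), so the unknowns are $\varepsilon_1$, $\varepsilon_2$ and $w$. Call such a triple admissible if

- $\varepsilon-e$ is bounded and continuous;
- $\mathcal Cw$ is continuous in the closed upper half-plane, vanishes at infinity, and has $2\operatorname{Re}\mathcal Cw=w$ on the real axis;
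- $t_1>0$.

We have just constructed an admissible solution.

Conversely, take any admissible solution, and define $P$ from $w$ and $R$ from (25). On $\operatorname{Im}z=1$ we have $|R/P|<1$, with limit $q$ at infinity. The maximum principle gives $\sup|R/P|<1$ in the half-plane. For $n\ge2$, the functions

$$
t_n(z)=P(z+in)\bar P(z-in)-R(z+in)\bar R(z-in)
$$

therefore have uniformly bounded analytic logarithms in $|\operatorname{Im}z|<1$, continuous up to the boundary. They satisfy (19) for real $z$ identically, and convolving its logarithm with $s$ gives (15). So the triple yields the unique TBA solution. Identities (24) also imply the recursion with matrix (22), so $P$ equals the product (23) and $w$ is unique.

We conclude that *for all $T>0$, $H>0$ and real $\mu$, Eqs. (27) have exactly one admissible solution, and this solution inserted in (6) gives the exact TBA pressure.*

As a check, (27) gives $\ln t_2=q\,a_2*e^{-a_2*\ell}$ to first order in $q$. At strong coupling $\ell\approx(2\pi p_1/T)\delta(k)$, where $p_1$ is the pressure of unpaired atoms. The value at $k=0$ is then $qe^{-p_1/2T}I_0(p_1/2T)$, with $I_0$ the modified Bessel function. This is the spin-wave term of Ref. [6].

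## V. QUANTUM CRITICALITY

### A. Expansion to all orders

Fix any point $(\mu_0,H_0)$ with $H_0>0$. Let $\delta\mu=\mu-\mu_0$ and $\delta H=H-H_0$, and send $T\to0$ with $\delta\mu/T$ and $\delta H/T$ in a bounded set. By (16), the spin term in (3) is exponentially small. Put $\tau=\sqrt T$ and $F_j(x)=-\mathrm{Li}_j(-e^x)$, so that $F_j'=F_{j-1}$.

Consider the trial function $\tilde\varepsilon=\varepsilon^0+\sum_{j=2}^J\tau^jy_j$. The $y_j$ are even and smooth, and are bounded together with all their derivatives. Write the corresponding $L$ as

$$
\tilde L=L^0-\theta(\tilde\varepsilon-\varepsilon^0)+\mathcal N .
$$

We expand $\int\psi\,\mathcal N_a\,dk$ for a smooth function $\psi$ that is bounded with all its derivatives.

For an empty band the integral is exponentially small.

For a filled band, use $\tilde L_a=\max(-\tilde\varepsilon_a,0)+T\ln(1+e^{-|\tilde\varepsilon_a|/T})$. The zeros of $\tilde\varepsilon_a$ are simple and move smoothly with $\tau$, so the first term has a Taylor expansion. The second has a Sommerfeld expansion, obtained by taking $\tilde\varepsilon_a$ as the integration variable near each zero. The series begins

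$$
\int\psi\,\mathcal N_a\,dk=\tau^4\,\frac{\psi(Q_a)+\psi(-Q_a)}{\partial_k\varepsilon_a^0(Q_a)}\left[\frac{y_{2,a}(Q_a)^2}2+\frac{\pi^2}6\right]+O(\tau^5). \tag{28}
$$

For a critical band, substitute $k=\tau k'$. By Sec. III, $\varepsilon_a^0(k)/k^2$ is smooth and bounded below by a positive constant. Every $\tau$-derivative of the integrand is then dominated by a polynomial times a Gaussian in $k'$, so Taylor's theorem applies to all orders. With $x_a=-y_{2,a}(0)$,

$$
\int\psi\,\mathcal N_a\,dk=\tau^3\psi(0)\sqrt{\frac\pi{D_a}}\,\big[F_{3/2}(x_a)-\tau\,y_{3,a}(0)F_{1/2}(x_a)\big]+O(\tau^5). \tag{29}
$$

In both series, the coefficient of $\tau^j$ involves only $y_2,\dots,y_{j-1}$. Take for $\psi$ the translates of the entries of $K$. At order $\tau^j$, Eq. (3) is then a dressing equation (9) for $y_j$ with a known smooth source, and Sec. II B solves it. The first two orders are

$$
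y_2=-\frac{Z\,\delta\mu+Y\,\delta H}{T},\qquad y_{3,a}=\sum_{a'\ \rm critical}\sqrt{\frac{\pi}{D_{a'}}}\,F_{3/2}(x_{a'})\,K^{\rm dr}_{aa'}, \tag{30}
$$

where $K^{\rm dr}$ is obtained by dressing each column of $K$. With these choices, $\tilde\varepsilon$ satisfies (3) up to a uniform error $O(\tau^{J+1})$.

Subtract this approximate equation from the exact one. The difference $\varepsilon-\tilde\varepsilon$ obeys (9) with a source $O(\tau^{J+1})$. Its occupation factors are difference quotients of $-L_a$ with respect to $\varepsilon_a$. They lie in $[0,1]$ and have uniform Gaussian tails by Sec. II A. The first bound in (12) gives $\|\varepsilon-\tilde\varepsilon\|_\infty=O(\tau^{J+1})$, and the pressure has an error of the same order.

The series can also be differentiated. For small $q$, Eq. (4) defines a contraction for $u$ that is holomorphic in $q$ and in bounded complex $\ell$ with $\operatorname{Re}\ell>-1$. Its solution is $O(q)$, and Cauchy's estimates bound its derivatives. The linearization of (3) is therefore $1+K\theta+O(q)$, with $\theta$ the Fermi factors, and has a uniformly bounded inverse. Repeated implicit differentiation bounds each derivative of $p$ in $(\mu,H,T)$ by a power of $1/T$.

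The same holds for the remainder after order $J$, with a power independent of $J$. Approximate a derivative of this remainder by a finite difference with step $T^A$. Taking first $A$ and then $J$ large makes that derivative smaller than any prescribed power of $T$.

It remains to compute the first terms. By the symmetry of $K$, Eq. (6) becomes

$$
p=p_0+\rho_0\,\delta\mu+M_0\,\delta H+\frac1{2\pi}\sum_a\int Z_a\mathcal N_a\,dk+O(\tau^{J+1}),
$$

where $p_0$ is the ground-state pressure, $2\pi\rho_0=\int(\theta_1Z_1+2\theta_2Z_2)\,dk$ and $2\pi M_0=\int\theta_1Z_1\,dk$. For critical bands define

$$
N_a=Z_a(0),\quad\sigma_a=Y_a(0),\quad m_a^*=\frac{N_a^2}{2D_a},\quad\mathcal A_a=\sqrt{\frac{m_a^*}{2\pi}},\quad\alpha_{aa'}=\frac{2\pi K^{\rm dr}_{aa'}(0)}{N_{a'}} .
$$

Then $x_a=(N_a\delta\mu+\sigma_a\delta H)/T$, and (28)–(30) give

$$
\boxed{\begin{aligned}
p={}&p_0+\rho_0\,\delta\mu+M_0\,\delta H+T^{3/2}\sum_{a\ \rm critical}\mathcal A_aF_{3/2}(x_a)\\
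&+\sum_{b\ \rm filled}\frac{[Z_b(Q_b)\,\delta\mu+Y_b(Q_b)\,\delta H]^2+\pi^2T^2/3}{2\pi v_b}\\
&-T^2\sum_{a,a'\ \rm critical}\alpha_{aa'}\mathcal A_a\mathcal A_{a'}F_{1/2}(x_a)F_{3/2}(x_{a'})+O(T^{5/2}).
\end{aligned}} \tag{31}
$$

Thus *at every point with $H_0>0$, the pressure has a complete asymptotic expansion in powers of $T^{1/2}$, beginning with (31), which may be differentiated any number of times.* Its coefficients are polynomials in $\delta\mu/T$, $\delta H/T$ and the $F_j(x_a)$ with half-integer $j$. No powers of $\ln T$ occur.

With no critical band, (31) gives the TLL entropy $(\pi T/3)\sum_bv_b^{-1}$ at any coupling. With two critical bands it describes the point where all four phases meet.

### B. Scaling functions

On a phase boundary away from that point only one band is critical, and we drop its index. The parameters $N$, $\sigma$ and $m^*$ are the particle number, spin and mass of the critical particle. The last sum in (31) is the excluded-length correction of a 1D gas with scattering length $\alpha$.

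Differentiating (31) gives the density, magnetization, compressibility and susceptibility:

$$
\begin{aligned}
\rho&=\rho_0+N\mathcal A\sqrt T\,F_{1/2}(x)+O(T),&\kappa&=\kappa_0+N^2\Phi+O(\sqrt T),\\
M&=M_0+\sigma\mathcal A\sqrt T\,F_{1/2}(x)+O(T),&\chi&=\chi_0+\sigma^2\Phi+O(\sqrt T),
\end{aligned} \tag{32}
$$

$$
\Phi=\frac{\mathcal A}{\sqrt T}F_{-1/2}(x)-\alpha\mathcal A^2\big[F_{-3/2}(x)F_{3/2}(x)+3F_{-1/2}(x)F_{1/2}(x)\big]. \tag{33}
$$

The backgrounds are $\kappa_0=Z_b(Q)^2/\pi v_b$ and $\chi_0=Y_b(Q)^2/\pi v_b$. They are absent on the vacuum boundaries. The second term of $\Phi$ has the same order in $T$ as these backgrounds, so it must be kept when they are subtracted from data.

By Sec. III, $N$ and $\mathcal A$ are positive and finite. Comparison with the scaling form $\rho-\rho_0=T^{1/z+1-1/\nu z}\mathcal G(\delta\mu/T^{1/\nu z})$ [16] gives $z=2$ and $\nu=1/2$ at every coupling. We show next that $\sigma\ne0$ on the $S$–$M$ and $F$–$M$ lines, so the field-driven transitions have the same exponents.

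### C. From strong to weak coupling

*The $S$–$M$ line.* Here $\theta_1=0$, so $Y=(1,0)$ and $\sigma=1$. For small $Q$, Eqs. (3) and (9) give

$$
N=1-\frac{16Q}{5\pi}+O(Q^2),\qquad D=1+O(Q^3).
$$

The amplitudes of $M$, $\rho$ and $\kappa$ are proportional to $N$, $N^2$ and $N^3$ at this order. In the notation of Ref. [6], $Q\simeq\sqrt b$, and the first two agree with its $\lambda_4$ and $\lambda_3$. The third shows that the first-order coefficient $36/5$ in $\lambda_6$ and $\lambda_9$ of the arXiv version should be $48/5$.

For large $Q$ we use (10), (13) and the identity

$$
\Gamma K=\begin{pmatrix}-a_2&s\\a_1&-a_4\end{pmatrix}.
$$

They give

$$
N=\int_{|k|>Q}sZ_2\,dk,\qquad K_{11}^{\rm dr}(0)=-\frac1{2\pi}+\int_{|k|>Q}sK_{21}^{\rm dr}\,dk .
$$

By the second bound in (12), these integrals are $O(Qe^{-\pi Q/2})$ and $O(e^{-\pi Q/2})$, respectively. Equation (14) gives $H_0=\int s\,\varepsilon_2^+dk$ and $2D=\int s''\varepsilon_2^+dk$. On $|k|>Q$ we have $s''=(\pi^2/4)\,s\,[1+O(e^{-\pi Q})]$. Hence

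$$
N=O(Qe^{-\pi Q/2}),\qquad\alpha\sqrt{m^*H_0}=-\frac2\pi+O(e^{-\pi Q/2}). \tag{34}
$$

The singular part of the density is thus exponentially smaller than that of the magnetization at weak coupling.

Since $H_0$ is the spin gap, $\xi=(m^*H_0)^{-1/2}$ is the correlation length of a relativistic magnon. So (34) reproduces the scattering length $-2\xi/\pi$ of the $O(3)$ sigma model [17], as expected from Ref. [5]. This is an independent check of the correction term in (31).

*The $F$–$M$ line.* Here $\theta_2=0$, so $Z-Y=(0,2)$. Equations (9) and (13) give

$$
N-\sigma=2,\qquad N=1+\int_{|k|>Q}a_1Z_1\,dk,\qquad\sigma=-\int_{-Q}^Q(a_1-a_5)Z_1\,dk . \tag{35}
$$

The Neumann series for $Z_1=1+a_4*(\theta_1Z_1)$ shows that $Z_1$ decreases with $|k|$. Since $\int_{-r}^r(a_1-a_5)\,dk>0$ for every $r>0$, it follows that $\sigma<0$. Therefore $1<N<2$ and $-1<\sigma<0$ along the whole line.

For small $Q$, $N=2-8Q/5\pi+O(Q^2)$ and $D=2+O(Q^3)$. This agrees to first order with $\lambda_1$, $\lambda_2$ and $\lambda_5$ of Ref. [6], where $Q\simeq\sqrt{2a}$. For all $Q$,

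$$
D=1+\int_Q^\infty|a_1'|\,\partial_k\varepsilon_1^0\,dk,\qquad K_{22}^{\rm dr}(0)=-\frac1{4\pi}+\int_{|k|>Q}a_1K_{12}^{\rm dr}\,dk .
$$

By (12), the integrals of $|Z_1-1|$, $|\partial_k\varepsilon_1^0-2k|$ and $|K_{12}^{\rm dr}|$ over $|k|>Q$ are $O(Q)$, $O(Q^2)$ and $O(1)$. For large $Q$, both $N$ and $D$ are therefore $1+O(Q^{-1})$, and the last displayed integral is $O(Q^{-2})$. Restoring $c$,

$$
\left(N,\ \sigma,\ \frac{m^*}{m_0},\ \alpha\right)\longrightarrow
\begin{cases}\big(2,\ 0,\ 2,\ 1/(3c)\big),&Q\to0,\\[1mm] \big(1,\ -1,\ 1,\ -2/c\big),&Q\to\infty .\end{cases} \tag{36}
$$

The critical particle changes continuously from a singlet pair into one atom with $m_F=-1$.

To locate the sign change of $\alpha$, put $f=a_1-a_5$. Equation (9) gives

$$
K_{22}^{\rm dr}(0)=\frac1{12\pi}-G(Q),\qquad G(Q)=\langle f,(1-a_4)^{-1}f\rangle ,
$$

with the operator and the scalar product restricted to $[-Q,Q]$. The function $G$ is the maximum of $2\langle f,g\rangle-\langle g,(1-a_4)g\rangle$ over $g$ supported in that interval. It is therefore nondecreasing in $Q$.

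For $Q\le0.24$, $f$ is positive and decreases with $|k|$ on the interval. The Neumann series then shows that $G$ is continuous and strictly increasing, with

$$
2Qf(Q)^2\le G(Q)\le\frac{2Qf(0)^2}{1-Q/2\pi}.
$$

These bounds give $G(0.19)<0.0255<1/(12\pi)<0.0270<G(0.24)$. The same series gives $Q/\pi\le\rho_0\le(Q/\pi)/(1-Q/2\pi)$. Hence $\alpha$ has exactly one zero on the $F$–$M$ line, and at that zero

$$
0.19<Q<0.24,\qquad 50<c/\rho_0<67 . \tag{37}
$$

At this point the leading interaction correction to free-fermion scaling vanishes. At all weaker couplings it has the opposite sign to that for pairs in vacuum.

## VI. CONCLUSION

We have reduced the TBA equations of the antiferromagnetic spin-1 Bose gas to three real integral equations and proved that these have a unique solution. The resulting equation of state holds at every coupling and temperature, and at every nonzero field. It removes the restrictions to strong coupling and $T\ll H$ in Ref. [6]. The point $H=0$ is accessible only as a limit of these equations.

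The exponents $z=2$ and $\nu=1/2$ hold along all four phase boundaries, and the critical expansion contains only powers of $T^{1/2}$. Its leading term and first correction are fixed by the particle number, spin, mass and scattering length of the critical particle. All four follow from linear equations on a finite interval.

Two consequences bear on trapped gases. At weak coupling, the $S$–$M$ transition should be sought in the magnetization, because its signature in the density is exponentially suppressed. On the $F$–$M$ line, the coupling located in (37) is the one at which free-fermion scaling has no leading interaction correction.
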